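# Flat descent for Artin n-stacks without deformation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toën proved that derived Artin $n$-stacks are the same as fppf stacks with a flat, finitely presented $n$-atlas. We give a shorter proof, valid over any simplicial base ring. It uses no cotangent complex, no obstruction theory and no Artin-type representability criterion. They are replaced by two lemmas on finite algebras with a prescribed basis. The main one produces smooth charts by solving a linear system.

## 1. The theorem and what is new

Fix a simplicial commutative ring $k$, and let $\mathrm{CAlg}$ be the ∞-category of simplicial commutative $k$-algebras. A *prestack* is a functor from $\mathrm{CAlg}$ to spaces, and an *affine* is a corepresentable prestack. Stacks satisfy hyperdescent. Fibre products, tensor products and zero loci are derived. The points and open subsets of $\operatorname{Spec}A$ are those of $\operatorname{Spec}\pi_0A$. A *geometric point* is a map from $\operatorname{Spec}K$ with $K$ an algebraically closed field.

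A map $A\to B$ is *flat* if it is flat on $\pi_0$ and $\pi_iA\otimes_{\pi_0A}\pi_0B\cong\pi_iB$ for all $i$. Equivalently, $B\otimes_A\pi_0A$ is discrete and flat over $\pi_0A$ [HA, 7.2.2.15]. The map is *fp-flat*, *smooth* or *étale* if it is flat and, on $\pi_0$, finitely presented, smooth or étale respectively. An fppf cover is a jointly surjective fp-flat family.

Let $\tau$ be the étale or the fppf topology. Call a map of affines *admissible* if it is smooth in the first case, and fp-flat in the second. Define inductively:

* A $\tau$-stack has *level* $0$ if it is affine. It is then its own atlas.
* A morphism has level $n$ if each base change $X\to T$ to an affine $T$ has $X$ of level $n$. It is admissible if, moreover, each such $X$ has an atlas whose members are admissible over $T$.
* A $\tau$-stack $F$ has level $n\ge1$ if it has an *atlas*: a family of admissible morphisms $U_i\to F$ of level $n-1$, with $U_i$ affine, which is jointly a $\tau$-epimorphism.

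Stacks and morphisms of level $n$ are called **$n$-Artin** in the étale theory and **$n$-geometric** in the fppf theory. *Artin* means $n$-Artin for some $n$. The admissible morphisms of the two theories are again called smooth and fp-flat. A *chart* is a smooth morphism from an affine. The indexing is that of [T].

**Theorem** (Toën [T, Théorème 2.1]). *For every $n\ge0$, a prestack is $n$-Artin if and only if it is $n$-geometric. In particular, Artin stacks satisfy fppf hyperdescent, and fppf stackification is an equivalence from $n$-Artin stacks to $n$-geometric stacks.*

### Earlier proofs

For ordinary 1-stacks the existence of a smooth atlas is due to Artin [A, Theorem 6.1]. See also [LM, 10.1], [St, Tag 06DC] and Bhatt's exposition [B]. Artin's atlas parametrizes finite flat multisections of the given flat atlas that satisfy a complete intersection condition. Its smoothness is proved by infinitesimal lifting.

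For higher and derived stacks the only proof I know is Toën's, which carries out this plan with derived deformation theory. Later accounts, such as [KP, Appendix A.1] and [K], quote his theorem.

### What is new

The contribution is the proof. It uses one construction, the functor $H(X/F)$ of finite schemes mapping to $X$ on which prescribed functions form a basis. Two facts about it suffice.

1. It is affine when $X$ and $F$ are, because having a prescribed basis means being local for a single morphism (Lemma 2).
2. Imposing equations with indeterminate coefficients on $X$ only multiplies $H$ by an affine space. At a complete intersection point, an étale neighbourhood in the space of coefficients is therefore itself a smooth chart (Lemma 3).

These replace the following parts of [T], in its arXiv numbering.

| In [T] | Here |
|---|---|
| Representability of the moduli of finite algebras, by obstruction theory and Postnikov towers (2.3, 2.4) | Lemma 2 |
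| Cotangent complexes of this moduli stack and of the stack of multisections (2.5, 2.14) | Lemma 3 |
| Affineness and infinitesimal smoothness of Weil restrictions (in 2.6) | Special cases of Lemmas 2 and 3 |
| The quasi-smooth locus and its openness (2.11–2.13) | Not needed |
| Finite presentation of the stack of multisections (in 2.14) | Not needed |

Several ideas are borrowed. Multisections through Cohen–Macaulay points come from Artin's proof, and moving a complete intersection by perturbing its equations is classical. From Toën I take the induction on $n$, the use of the universal finite cover in Step 1 below, and the idea of deducing descent from the existence of smooth atlases. For ordinary affine schemes, $H$ is the standard open piece of the Hilbert scheme [GLS, §5]; see also [P]. The inductive step of Proposition 4 is the usual one for Weil restrictions [T, R]. No result of [T], and no case of Artin's theorem, is assumed.

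## 2. Standard facts

We use three formal properties of the definitions [HAG, §§1.3.2–1.3.3].

**(G1)** In either theory, level $n$ implies level $n+1$. Stacks of level $n$ are stable under fibre products and finite disjoint unions. Morphisms of level $n$, and the admissible ones among them, are stable under composition and base change. Admissibility does not depend on $n$, so it has its original meaning for maps of affines.

**(G2)** Let $X$ be an fppf stack over an affine $T$, and $\{T_i\to T\}$ an fppf cover. If every $X\times_TT_i$ is $n$-geometric, so is $X$. For $n=0$ this is flat descent of algebras. For $n>0$, atlases of the $X\times_TT_i$ together form an atlas of $X$.

**(G3)** The fppf stackification functor $a$ is left exact and fixes affines. Hence, by induction and (G2), it takes $n$-Artin stacks to $n$-geometric stacks, and smooth morphisms to fp-flat morphisms.

We also use five facts of commutative algebra. All objects in them are affine.

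**(A1) Descent** [EGA, 2.4.6, 11.3.16, §17.7]. An fp-flat map is open. If $\{X_i\to X\}$ is an fppf cover and all $X_i\to S$ are fp-flat, then $X\to S$ is fp-flat. The smooth locus of an fp-flat map $X\to S$ is open. Its formation commutes with fp-flat base change on $S$ and with pullback along smooth maps $X'\to X$.

**(A2) Slicing** [EGA, 11.3.8, 19.2.4]. Let $X\to P$ be fp-flat and let $Y$ be the zero locus of functions $g_1,\dots,g_r$ on $X$. Suppose they form a regular sequence on a geometric fibre $X_K$ at a point $y\in Y_K$. Then $Y\to P$ is fp-flat near the image of $y$.

**(A3) Splitting off a finite part** [St, Tag 00UL]. Let $Y\to P$ be of finite type on $\pi_0$. Let $\lambda$ be a geometric point of $P$, and $Z$ a set of isolated points of $Y_\lambda$. Then there are an étale map $E\to P$, a lift $e$ of $\lambda$, and an open and closed $Y'\subset Y\times_PE$ which is finite over $E$ on $\pi_0$ and whose fibre over $e$ has underlying set $Z$.

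**(A4) Sections** [EGA, 17.16.3]. A jointly surjective smooth family is refined by an étale cover.

**(A5)** [St, Tag 00RG]. A nonempty ordinary scheme of finite type over a field has a closed Cohen–Macaulay point.

The references treat ordinary rings. Here is the passage to simplicial rings.

* In (A1), the condition on the $\pi_i$ can be checked after a faithfully flat extension.
* In (A2), base change to $\pi_0\mathcal O(P)$. Then $\mathcal O(Y)$ becomes a Koszul complex, which near $y$ is discrete and flat by the cited result.
* In (A3), an étale $\pi_0A$-algebra has a presentation with invertible square Jacobian matrix [St, Tag 00U9]. Lifting the equations lifts it to an étale $A$-algebra, by (A2).
* In (A4), a smooth $X\to S$ is locally étale over $\mathbb A^r_S$, by lifting étale coordinates from $\pi_0$. Take an ordinary étale local section. Lift its source to an étale $S'\to S$ and its coordinates to a map $S'\to\mathbb A^r_S$. Then $S'\times_{\mathbb A^r_S}X$ is an étale cover of $S'$ mapping to $X$.

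Call a family $\{X_i\to F\}$ *surjective* if every geometric point of $F$ has nonempty fibre in some $X_i$. Atlases are surjective in both theories. Pulling back to an affine, choosing atlases and applying (A4) gives:

**(E)** A surjective family of smooth morphisms of étale stacks is jointly an étale epimorphism.

Finally we restate (A1) for stacks. Call an Artin morphism $S\to F$ *flat on charts* if, for every affine $T\to F$, every chart of $S\times_FT$ is fp-flat over $T$.

**Lemma 1.** *Let $W\to F$ and $S\to F$ be Artin morphisms, the second flat on charts. Suppose there is a smooth morphism $D\to W\times_FS$ with $D\to S$ smooth and $D\to W$ surjective. Then $W\to F$ is smooth.*

*Proof.* Fix an affine $T\to F$ and a chart $W'$ of $W\times_FT$. We must show that $W'\to T$ is smooth. Let $S'$ run through an atlas of $S\times_FT$, and let $D'$ run through an atlas of
$$D\times_{W\times_FS}(W'\times_TS').$$
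The maps $D'\to W'\times_TS'$ and $D'\to S'$ are smooth, and the maps $D'\to W'$ are jointly surjective. Since $S'\to T$ is fp-flat, so are $D'\to W'$ and $D'\to T$.

By (A1), $W'\to T$ is fp-flat, and its smooth locus pulls back to the smooth locus of $D'\to S'$. The latter is all of $D'$, so the former is all of $W'$. ∎

## 3. Finite schemes with a prescribed basis

Fix $d\ge1$. Let $X\to F$ be a morphism of prestacks and let $b=(b_1,\dots,b_d)\colon X\to\mathbb A^d$. We also write $b$ for its pullbacks. For $T=\operatorname{Spec}A$, let $H(X/F)(T)$ be the space of commutative squares
$$
\begin{array}{ccc}
Z=\operatorname{Spec}B&\longrightarrow&X\\
\downarrow&&\downarrow\\
T&\longrightarrow&F
\end{array}
$$
in which *$Z/T$ has basis $b$*. This means that the map $A^d\to B$, $(a_j)\mapsto\sum a_jb_j$, is an equivalence.

A map of $A$-algebras that takes a basis to a basis is an equivalence. The definition and this remark give three identities.

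* **(H1)** $H(X/F)\times_FF'\simeq H(X\times_FF'/F')$.
* **(H2)** If $Z/T$ has basis $b$, then $H(Z/T)\simeq T$.
* **(H3)** For a morphism $X'\to X$ and a $T$-point $Z\to X$ of $H(X/F)$,
$$H(X'/F)\times_{H(X/F)}T\simeq H(X'\times_XZ/T).$$

Indeed, both sides of (H3) send $T'\to T$ to the space of lifts of $Z\times_TT'\to X$ to $X'$. In particular, Weil restriction along $Z\to T$ is a special case of $H$.

**Lemma 2.** *If $X$ and $S$ are affine, so is $H(X/S)$.*

*Proof.* Write $S=\operatorname{Spec}R$ and $X=\operatorname{Spec}C$. Let $\mathcal A$ be the ∞-category of arrows $(A\to B)$ of $\mathrm{CAlg}$ under the arrow $(R\to C)$. It is presentable. Consider its morphism
$$\sigma\colon (R\to C[y])\longrightarrow\bigl(R[t_1,\dots,t_d]\to C[t_1,\dots,t_d]\bigr),\qquad y\mapsto\sum_j t_jb_j.$$
Mapping $\sigma$ into $(A\to B)$ gives the map of spaces $A^d\to B$ defined by $b$. So the full subcategory $\mathcal A_0$ of $\sigma$-local objects consists of the arrows with basis $b$.

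The local objects for a set of morphisms in a presentable ∞-category form a reflective subcategory [HTT, 5.5.4.15]. Hence $\mathcal A_0$ has an initial object.

The subcategory $\mathcal A_0$ is stable under base change in $A$. Every morphism in it is a pushout square, because it preserves a basis. Thus the functor $\mathcal A_0\to\mathrm{CAlg}$, $(A\to B)\mapsto A$, is the left fibration of elements of $H(X/S)$. Its initial object corepresents $H(X/S)$. ∎

In particular $M=H(\mathbb A^d/\operatorname{Spec}k)$ is affine. Its universal family $Z_M\to M$ is free of rank $d$, hence an fppf cover.

The fibre of $H(X/F)\to F\times M$ over a $T$-point is the functor sending $T'\to T$ to the space of lifts of $Z_M\times_MT'\to F\times\mathbb A^d$ to $X$. Hypercovers are stable under base change. So $H(X/F)$ is a $\tau$-stack whenever $X$ and $F$ are.

Now let $X\to S$ be an fp-flat map of affines. A geometric point of $H(X/S)$ is a geometric point $\operatorname{Spec}K\to S$ together with an ordinary closed subscheme $Z\subset X_K$ with basis $b$.

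**Lemma 3.** *Let $z$ be such a point. Suppose that $f_1,\dots,f_r\in\mathcal O(X_K)$ form, at each point of $Z$, a regular sequence generating the ideal of $Z$. Then $z$ lifts to a chart $E\to H(X/S)$ with $E$ smooth over $S$.*

*Proof.* The functions on $X$ span $\mathcal O(X_K)$ over $K$. So we can extend $b_1,\dots,b_d$ to a list $b_1,\dots,b_N$ of functions on $X$ such that
$$f_i=\sum_{j=1}^N\lambda_{ij}b_j,\qquad\lambda_{ij}\in K.$$
The letter $b$ still denotes the first $d$ of them. Let $P=\mathbb A^{rN}_S$, with coordinates $t_{ij}$. Let $Y\to X\times_SP$ be the zero locus of the $r$ functions $\sum_jt_{ij}b_j$. We claim that
$$H(Y/P)\simeq H(X/S)\times\mathbb A^{r(N-d)}.\tag{$*$}$$

An $A$-point of the left side consists of an $A$-point $\operatorname{Spec}B\to X$ of $H(X/S)$, a matrix $t\in A^{rN}$, and a path in $B$ from each $\sum_jt_{ij}b_j$ to $0$. Since $b$ is a basis of $B$, the map
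$$A^{rN}\longrightarrow A^{r(N-d)}\times B^r,\qquad t\longmapsto\Bigl((t_{ij})_{j>d},\ \bigl(\textstyle\sum_jt_{ij}b_j\bigr)_i\Bigr)$$
is block triangular with invertible diagonal blocks. It is therefore an equivalence. Taking the fibre over $0\in B^r$ proves $(*)$.

The fibre of $Y$ over $\lambda=(\lambda_{ij})\in P(K)$ contains $Z$ as an open subscheme. By (A3) there are an étale map $(E,e)\to(P,\lambda)$ and an open and closed $Y'\subset Y_E$, finite over $E$, with $Y'_e=Z$.

By (A2), $Y'\to E$ is fp-flat near this fibre. Finite maps are closed, so after shrinking $E$ it is fp-flat everywhere. It is then finite locally free. Since $b$ is a basis at $e$, we may shrink $E$ again so that $Y'/E$ has basis $b$.

Now (H2), (H1) and $(*)$ give morphisms over $S$
$$E\simeq H(Y'/E)\hookrightarrow H(Y_E/E)\simeq H(Y/P)\times_PE\longrightarrow H(Y/P)\longrightarrow H(X/S).$$
The first arrow is an open immersion: for a finite $T$-scheme mapping to $Y_E$, missing the complement of $Y'$ is an open condition on $T$. The second arrow is étale. The third is the projection in $(*)$. So the composite is smooth, and it takes $e$ to $z$. Finally, $E$ is étale over $\mathbb A^{rN}_S$, hence smooth over $S$. ∎

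**Proposition 4.** *Let $X'\to X\to F$ be morphisms of étale stacks, and let $b\colon X\to\mathbb A^d$.*

1. *If $X\to F$ is $n$-Artin, so is $H(X/F)\to F$.*
2. *If $X'\to X$ is smooth and $n$-Artin, so is $H(X'/F)\to H(X/F)$.*

*Proof.* By (H1), we may assume in (1) that $F=T$ is affine. By (H3), assertion (2) follows from (1) and this statement:

(2′) *If $Z/T$ has basis $b$ and $Y\to Z$ is smooth and $n$-Artin, then $H(Y/T)$ is smooth over $T$.*

We use induction on $n$.

*The case $n=0$.* Assertion (1) is Lemma 2. For (2′), suppose first that $Y\to Z$ has constant relative dimension $r$. A geometric point of $H(Y/T)$ is a section of $Y_K\to Z_K$. Let $I$ be its ideal. The module $I/I^2$ is locally free of rank $r$ over an Artinian ring, hence free. Lift a basis to $f_1,\dots,f_r\in I$.

At each point of the section, these functions generate $I$ by Nakayama's lemma. They are thus a system of parameters in a Cohen–Macaulay local ring of dimension $r$, hence a regular sequence. Lemma 3 therefore applies at every geometric point, and $H(Y/T)$ is smooth over $T$ by (A1).

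In general, write $Y=\coprod_{j\le r}Y_j$ with $Y_j$ of relative dimension $j$. Over $Z$, it is a retract of $\coprod_jY_j\times\mathbb A^{r-j}$, which has constant relative dimension. So $H(Y/T)$ is a retract of a smooth affine over $T$, and is smooth.

*The case $n>0$.* Choose an atlas $\{X_i\to X\}$ closed under finite disjoint unions. The $H(X_i/T)$ are affine. By induction, the maps $H(X_i/T)\to H(X/T)$ are smooth and $(n-1)$-Artin.

They are also jointly surjective. A geometric point of $H(X/T)$ gives a map $Z\to X$ with $Z$ finite over $K$. Every étale cover of a connected component of $Z$ has a section. So each component lifts to a member of the atlas, and $Z$ lifts to a finite disjoint union of members.

By (E), the $H(X_i/T)$ form an atlas of $H(X/T)$, which proves (1). For (2′), apply this with $X=Y$. The $X_i$ are then smooth over $Z$, so the $H(X_i/T)$ are smooth over $T$ by the case $n=0$. ∎

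## 4. Proof of the theorem

For $n=0$ both classes consist of the affines. Let $n\ge1$ and assume the theorem for $n-1$.

### An $n$-geometric stack is $n$-Artin

Let $F$ be $n$-geometric, and let $U\to F$ be a member of an atlas. By induction, $U\to F$ is $(n-1)$-Artin. It is also flat on charts. Indeed, a chart $V\to U\times_FT$ is a morphism of fppf stacks, so it is fp-flat by (G3). Then $V\to T$ is fp-flat by (G1).

For $d\ge1$, put
$$Q_d=H(U\times\mathbb A^d/F),$$
where $b$ is the projection to $\mathbb A^d$. This is an fppf stack, and $Q_d\to F$ is $(n-1)$-Artin by Proposition 4.

**Step 1: the stack $Q_d$ is $(n-1)$-Artin.** Let $\mathcal Z=Q_d\times_MZ_M$ be the universal family. The morphism $\mathcal Z\to Q_d\to F$ is $(n-1)$-Artin, and by construction it factors through $U$. Therefore
$$\mathcal Z\simeq(\mathcal Z\times_FU)\times_{U\times_FU}U,$$
where the last $U$ maps diagonally. This is a fibre product of $(n-1)$-Artin stacks. So $\mathcal Z$ is $(n-1)$-Artin, hence $(n-1)$-geometric.

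Apply (G2) to the cover $Z_M\to M$. It shows that $Q_d$ is $(n-1)$-geometric, hence $(n-1)$-Artin by induction.

**Step 2: a smooth point.** Write $S$ for a second copy of $U$, and fix a point $s\in S$. We find an integer $d$ and a chart
$$E\to Q_d\times_FS$$
such that $E$ is smooth over $S$ and has a point over $s$.

Choose a geometric point $\operatorname{Spec}K\to S$ at $s$. The stack $X=U\times_FS$ has the diagonal section over $S$, so it has a chart $V$ with $V_K\neq\emptyset$. This $V$ is fp-flat over $S$.

By (A5), choose a closed Cohen–Macaulay point $v\in V_K$. Choose $f_1,\dots,f_r\in\mathcal O(V_K)$ forming a system of parameters at $v$, and put
$$Z=\operatorname{Spec}\mathcal O_{V_K,v}/(f_1,\dots,f_r).$$
Let $c_1,\dots,c_d\in\mathcal O(V_K)$ lift a $K$-basis of $\mathcal O(Z)$. Embed $Z$ in $V_K\times\mathbb A^d$ by the graph of $c$. The coordinates $b_1,\dots,b_d$ of $\mathbb A^d$ then form a basis of $\mathcal O(Z)$. At its unique point, $Z$ is cut out by the regular sequence
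$$b_1-c_1,\ \dots,\ b_d-c_d,\ f_1,\ \dots,\ f_r.$$

Lemma 3 gives a chart $E$ of $H(V\times\mathbb A^d/S)$ that is smooth over $S$ and has a point over $s$. Compose it with
$$H(V\times\mathbb A^d/S)\longrightarrow H(X\times\mathbb A^d/S)\simeq Q_d\times_FS,$$
which is smooth by Proposition 4.

**Step 3: the smooth atlas.** By Step 1, $Q_d$ has a smooth atlas. So we can choose a chart $W\to Q_d$, and a chart $D$ of $E\times_{Q_d}W$, such that $D$ has a point $x$ over $s$. The morphisms
$$D\to W\times_FS\qquad\text{and}\qquad D\to E\to S$$
are smooth.

Since $S\to F$ is flat on charts, $D\to W$ is fp-flat, hence open. Replace $W$ by an affine open neighbourhood of the image of $x$ contained in the image of $D$. Replace $D$ by the preimage of this neighbourhood. Now $D\to W$ is surjective.

The composite $W\to Q_d\to F$ is $(n-1)$-Artin by Step 1 and (G1). By Lemma 1 it is smooth.

Do this for every member $U$ of the atlas and every point $s\in U$. The resulting family $\{W\to F\}$ is surjective. Indeed, after a field extension, a geometric point of $F$ lifts to some $U$, at some point $s$, and the corresponding $W\times_FU$ has a point over $s$. By (E), this family is an atlas in the étale theory. So $F$ is $n$-Artin.

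### An $n$-Artin stack is $n$-geometric

Let $F$ be $n$-Artin with atlas $\{U_i\}$, and put $G=aF$. By (G3), $G$ is $n$-geometric. By the first half of the proof, $G$ is $n$-Artin. It remains to show that $F\to G$ is an equivalence.

Each $U_i\times_FU_j$ is $(n-1)$-Artin, hence an fppf stack by induction. Since $a$ is left exact, the maps
$$U_i\times_FU_j\longrightarrow U_i\times_GU_j$$
are equivalences. They are the base changes of the diagonal $F\to F\times_GF$ along a family that is jointly an étale epimorphism. So the diagonal is an equivalence, that is, $F\to G$ is a monomorphism.

Let $T\to G$ be a map from an affine, and put $W=F\times_GT$. This is an Artin stack, and $W\to T$ is a monomorphism. Since $G=aF$, there is an affine fppf cover $T'\to T$ over which $T\to G$ lifts to $F$. Then $W\times_TT'\to T'$ is a monomorphism with a section, hence an equivalence.

Apply Lemma 1 over the base $T$, with $S=D=T'$. It shows that $W\to T$ is smooth. This map is also surjective, so it is an étale epimorphism by (E). Being a monomorphism, it is an equivalence. Since $T\to G$ was arbitrary, $F\simeq G$. ∎

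**Remark.** For $k$ discrete, the same proof applies with ordinary $k$-algebras in place of $\mathrm{CAlg}$. It gives the theorem for underived higher stacks.
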